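# HARDNESS OF ESTIMATING GENOMIC DISTANCE UNDER TOP-SWAP AND INVERSION SHUFFLING

Claude

*Autonomous unpublished manuscript*

Maximum likelihood and Bayesian estimates of genomic distance ask how long a rearrangement Markov chain has run, given its initial and final states. We prove that these estimates are NP-hard to compute, even approximately. For the top-swap chain with $n$ cards in $k$ decks, they cannot be approximated within a factor of order $\log(n+k)$. For inversions of one signed chromosome, where the parsimony distance is computable in polynomial time, they cannot be approximated within an additive error $n^{1-\varepsilon}$, and their excess over parsimony cannot be approximated within any constant factor. Hence, unless $\mathrm{NP}=\mathrm{RP}$, no Monte Carlo method samples the posterior in polynomial time for all pairs of genomes.

**1. Introduction.** Related species carry many of the same genes in different orders, as a result of inversions and translocations. The number of such events separating two genomes is a basic measure of evolutionary distance. This paper concerns the cost of estimating that number under Markov chain models of rearrangement.

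The *parsimony distance* is the least number of events that explains the data. For signed inversions it can be computed in polynomial time [13], but it falls short of the true number when that number is large [3]. York, Durrett and Nielsen [23] and Durrett, Nielsen and York [9] therefore proposed Bayesian estimates, which they computed by Markov chain Monte Carlo on the space of histories. Maximum likelihood estimates have been computed exactly for very small genomes [21, 22].

Durrett [8] asked how fast the underlying chains converge. Bhatnagar, Caputo, Tetali and Vigoda [4] answered this for the top-swap chain, whose relaxation time is $\Theta(n+k)$. Estimation, however, requires the chain to be conditioned on both of its endpoints. We show that this makes the problem intractable.

We consider two chains. In the *top-swap chain*, $n$ cards lie in $k$ labeled decks, which may be empty. There are $N=n+k$ *positions*, one at the bottom of each deck and one on top of each card. A step picks two independent uniform positions and, if they are in different decks, exchanges the piles above them. In the *inversion chain* the state is a signed permutation of $n$ genes, and we put $N=n+1$. A step reverses a uniformly chosen segment and changes its signs. Here is one step of each:

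$$(1\ 2\mid 3),\ (4\mid 5\ 6)\Longrightarrow(1\ 2\ 5\ 6),\ (4\ 3),\qquad\quad (1\mid 2\ 3\mid 4)\Longrightarrow(1\ {-3}\ {-2}\ 4).$$

Steps occur at the times of a rate-1 Poisson process. Given states $\sigma,\eta$, the *likelihood* $L(t)$ is the probability that the chain started at $\sigma$ is at $\eta$ at time $t$. The *posterior* has density proportional to $L$ on $[0,T]$, where $T\ge 2N^2$ is any fixed polynomial in $N$. An *estimate* is a maximizer of $L$, or the mean or median of the posterior.

We say that $(\sigma,\eta)$ *points to* an interval $I$ if

$$\sup_{t\notin I}L(t)\le N^{-\log N}\max_{t\le N^2}L(t).$$

Since $L(t+u)\ge e^{-u}L(t)$, the posterior mass outside $I$ is then at most $2TN^{-\log N}$. So every estimate lies within $o(1)$ of $I$.

THEOREM 1.1. *For the top-swap chain, it is NP-hard to distinguish pairs that point to $[0,100N]$ from pairs that point to $[\frac16N\log N,\infty)$.*

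THEOREM 1.2. *For every $\varepsilon>0$ and $A>1$ there is $c>0$ such that the following problem is NP-hard for the inversion chain. Given a pair at parsimony distance $D\ge n^{1-\varepsilon}$ and a number $J\ge cD/\log n$, distinguish whether the pair points to $[0,D+J]$ or to $[D+AJ,\infty)$. It is also NP-hard to approximate $\sup_tL(t)$ within a factor $\exp(n^{1-\varepsilon})$.*

To approximate $x$ within a factor $\alpha$ means to output a number in $[x,\alpha x]$. Since $\mathrm{NP}\subseteq\mathrm{BPP}$ implies $\mathrm{NP}=\mathrm{RP}$, the theorems have the following immediate consequence.

COROLLARY 1.3. *Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm does any of the following.*

1. *Approximate an estimate for the top-swap chain within a factor $10^{-3}\log N$.*
2. *Approximate an estimate for the inversion chain within an additive error $n^{1-\varepsilon}$, or its excess over parsimony within a constant factor.*
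3. *Sample from the posterior of either chain within total variation distance $1/4$.*

Earlier work on complexity has concentrated on shortest histories; see [2, 16]. Miklós, Mélykúti and Swenson [15] showed that one commonly used sampler of shortest inversion histories can mix slowly. Miklós and Tannier [17] gave an efficient sampler when circular intermediate chromosomes are allowed. Hardness is known for unsigned parsimony [5], and for maximum likelihood trees under substitution models [6, 19], where it is derived from the hardness of parsimony. In Theorem 1.2 there are only two genomes, parsimony is easy, and the likelihood sums over histories of every length.

REMARK 1.1. These are worst-case results, and say nothing about typical pairs generated by the chains. Theorem 1.1 uses many decks, most of them empty. We do not know whether a constant factor is hard for a fixed number of chromosomes. For one chromosome, Theorem 1.2 gives the factor $1+c/\log n$.

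Section 2 outlines the argument and Section 3 develops the common tools. Theorem 1.2 is proved in Section 4 and Theorem 1.1 in Section 5.

**2. High-level description of the proofs.** We first build pairs whose likelihood is hard to approximate. We then make the location of its maximum depend on the answer.

2.1. *A robust gap in the likelihood.* Our genomes differ by $d$ switches acting on disjoint breakpoints. Most of the switches come in long series called cables. The others control a routing network that encodes a Boolean formula. If the network is routed correctly, the cables can be switched in any order.

If no nearly correct routing exists, all but an exponentially small fraction of the orders create a circular chromosome. The difficulty is that a history may spend extra steps to get around this obstruction. We use a gap version of satisfiability and a spectral bound on the hypercube to show that the extra steps must be about as numerous as the cables.

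2.2. *Moving the maximum.* For inversions, we make the cables so long that the extra steps are worth their cost. They then appear in the estimate.

For top-swaps, we add cards that give the likelihood two peaks, at times of order $N$ and $N\log N$. At the later peak the cables can be detached almost for free, so its height hardly depends on the formula. We tune the earlier peak so that it wins exactly when the formula is satisfiable.

**3. Networks and cables.** Throughout, $r$ is large. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

3.1. *A routing problem.* A *network* consists of wires $1,\dots,r$, an involution $\theta$ of the wires, and a sequence of $g$ *gates*, each of which is a transposition of two wires. Token $i$ starts on wire $i$. A *setting* declares some gates active, and an active gate exchanges the tokens on its wires. The end of wire $\theta(i)$ is called *exit* $i$. We write $\pi(i)$ for the exit reached by token $i$, and call the token *misrouted* if $\pi(i)\ne i$.

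LEMMA 3.1. *There are constants $\delta\in(0,1)$ and $\Delta$ for which it is NP-hard to distinguish* routable *networks, where some setting misroutes no token, from* unroutable *ones, where every setting misroutes at least $\delta r$ tokens. This holds even if $g\le3r$, $\theta$ is an even permutation, each token can reach at most $\Delta$ exits, and each exit can be reached by at most $\Delta$ tokens and from at most $\Delta$ gates.*

PROOF. We adapt the reduction of Even, Itai and Shamir [10]. Consider 3-CNF formulas in which each clause has three distinct variables and each variable occurs five times. For some $\varepsilon_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fraction $\varepsilon_0$ of the clauses [1, 11].

A variable $y$ has wires $y,\bar y,y^\circ$. A clause $C=\ell_1\vee\ell_2\vee\ell_3$ has wires $C_i,C_i'$ $(i=1,2,3)$ and $C^\circ$. We form two sequences of gates.

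- The first part of $U$ lists all gates $(y\ \bar y)$, $(C_1\ C_2)$ and $(C_1\ C_3)$. The second part lists $(C_i\ \ell_i),(\ell_i\ C_i')$, in this order, for each $C$ and $i$ in turn.
- The sequence $V$ lists all gates $(y\ y^\circ)$, $(\bar y\ y^\circ)$ and $(C_i'\ C^\circ)$.

The network is $U$, then $V$, then $U$ reversed. The involution $\theta$ is the product of all $(y\ y^\circ)$ and $(C_1\ C^\circ)$. Using two disjoint copies of the formula makes $\theta$ even.

Given a satisfying assignment, use $U$ to put token $y$ on the wire of its false literal, and to carry token $C_1$ to $C_i'$ through a true literal $\ell_i$. In $V$, exchange these tokens with $y^\circ$ and $C^\circ$. Then undo $U$. No token is misrouted.

Conversely, a token that leaves a literal wire in the second part of $U$ cannot return to one during $U$. So a correctly routed token $y$ stays on one of the wires $y,\bar y$ throughout that part. Declare this literal false, and assign the remaining variables arbitrarily. A correctly routed token $C_1$ uses some wire $\ell_i$ in that part. Hence $C$ is satisfied if its token and those of its three variables are all correctly routed. Each misrouted token therefore accounts for at most five violated clauses.

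Finally, a wire meets at most 23 gates and a token changes wire at most 10 times. Paths in the network thus have bounded length, which gives $\Delta$. □

3.2. *Wirings.* A *wiring* is a directed graph whose vertices are sources and sinks of degree one, and *junctions* with two incoming and two outgoing arcs. The two ways to pair the incoming with the outgoing arcs are the *states* 0 and 1 of the junction. A choice of states splits the arcs into source-to-sink paths and closed loops. It is *legal* if there are no loops. Switching a junction that lies on two different paths preserves legality. A gate is a junction, with state 1 meaning active.

A *cable* of length $M$ is a series of $M$ junctions in which both arcs leaving one junction enter the next. It carries two lanes. From outside, it acts as a single junction whose state is the sum of the $M$ states modulo 2.

Each of our constructions begins with a *skeleton*. This is a wiring whose all-zero state is legal, and whose junctions are the gates of a network together with further junctions called *rungs*. We replace each gate by a cable of length 2 and each rung by a cable of even length $M$. Let $d$ be the resulting number of junctions. The all-zero and all-one states are both legal, and they will encode $\sigma$ and $\eta$. An ordering of the $d$ junctions is *legal* if switching them in that order produces only legal states.

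3.3. *Walks in thin sets.* Call $\mathcal V\subseteq\{0,1\}^R$ *$\gamma$-thin* if at most $2^Re^{-\gamma R}$ of its points have fewer than $\gamma R$ neighbors outside $\mathcal V$.

LEMMA 3.2. *Flip each of $R$ bits $M$ times, all at independent uniform times in $[0,t]$. Let $z(u)$ be the vector at time $u$, with $z(0)=0$. Let $(\mathcal V_u)$ be a deterministic, piecewise constant family of $\gamma$-thin sets. If $M$ and $R$ are large in terms of $\gamma$, then*

$$\mathbb P[z(u)\in\mathcal V_u\text{ for all }u]\le e^{-\gamma MR/4}.$$

PROOF. Let $\lambda$ be the top eigenvalue of the subgraph induced by a nonempty $\gamma$-thin set $\mathcal V$. Let $\psi$ be a unit eigenvector, extended by zero. Then

$$R-\lambda=\sum_{\{z,z'\}}(\psi(z)-\psi(z'))^2,$$

where the sum runs over the edges of the cube. Let $p$ be the mass of $\psi^2$ on the exceptional points in the definition of thinness. The edges leaving $\mathcal V$ give $R-\lambda\ge(1-p)\gamma R$. Gross's logarithmic Sobolev inequality [12], used as in [20], gives

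$$R-\lambda\ge\sum_z\psi(z)^2\log\big(2^R\psi(z)^2\big)\ge p\gamma R-\log2.$$

Hence $\lambda\le(1-\gamma/3)R$.

Now condition on the set of flip times. The flipped bits form a uniform word among $(MR)!/M!^R\ge R^{MR}(eM)^{-R}$ possibilities. Multiplying the adjacency matrices of the sets $\mathcal V_u$ at the flip times shows that at most $2^{R/2}((1-\gamma/3)R)^{MR}$ words survive. The probability is therefore at most $(2eM)^Re^{-\gamma MR/3}$. □

**4. Analysis of the inversion chain.** Give each gene two ends, and add a cap at each end of the chromosome. A state is determined by its $N$ *adjacencies*, the pairs of consecutive ends. Two states differ by an inversion if and only if they differ in exactly two adjacencies. Let $Z=\binom N2$, and let $H_\ell$ be the number of histories of $\ell$ inversions from $\sigma$ to $\eta$. Then

$$L(t)=e^{-t}\sum_\ell H_\ell\frac{(t/Z)^\ell}{\ell!}.\tag{4.1}$$

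Equivalently, $L(t)$ is an integral over timed histories in which each step has density $1/Z$.

4.1. *The ladder.* Take a network from Lemma 3.1. Number its wires so that $\theta=(1\,3)(2\,4)(5\,7)(6\,8)\cdots$, with the fixed points last.

The skeleton has rungs $w_1,\dots,w_{r+1}$. Two sources feed $w_1$, and $w_{r+1}$ feeds two sinks. For $i\le r$, one arc from $w_i$ goes directly to $w_{i+1}$, and the other enters wire $i$. Exit $i$ leads to $w_{i+1}$.

When all rungs are in state 0, the direct arcs form the first path. If the gates are also in state 0, the second path goes from $w_i$ to $w_{\theta(i)+1}$. It visits the rungs in the order $1,4,3,2,5,\dots$, so the all-zero state is legal. If instead the gates misroute no token, then both paths visit $w_1,\dots,w_{r+1}$ in order, and all states of the rungs are legal.

Expand the skeleton into cables. Put two genes on every arc, and make the two ends at the sinks adjacent. A legal state then gives a chromosome segment, read up the first path and down the second. A switch between legal states is an inversion.

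We may assume $\varepsilon\le1/20$. For large integer constants $B$ and $K$, set

$$q=r^B,\qquad M=2\lceil K\log q\rceil,\qquad \rho=qr,\qquad D=qd,\qquad n=\lfloor D^{1/(1-\varepsilon)}\rfloor.$$

The pair $(\sigma,\eta)$ consists of $q$ consecutive copies of the segment, followed by a common block that brings the number of genes to $n$. Note that $d\le r^2$, $M\ge K\log n$ and $D=O(K\rho\log n)$. Put

$$\Lambda(t)=e^{-t}(t/Z)^D.$$

This is what the $D!$ orderings of the junctions would contribute to (4.1) if all were legal. It is largest at $t=D$.

4.2. *Lower bounds on the likelihood.*

LEMMA 4.1. *There is a history of length $D$, and $L(D)\ge n^{-C_1\rho}\Lambda(D)$ for an absolute constant $C_1$. If the network is routable, then $L(D)\ge n^{-24\rho/B}\Lambda(D)$.*

PROOF. Consider a legal state of one skeleton with all rungs in state 0. The second path visits each gate $v$ twice. Since the network is acyclic, the path meets a rung between these visits. Let $w$ be the first such rung. Switching $w$ puts $v$ on both paths, so the sequence $w,v,v,w$ is legal. Each rung plays this role for at most $\Delta$ gates. These sequences, followed by the unused rung junctions in consecutive pairs, give a history of length $D$.

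Suppose now that there is a correct setting. We move toward it by interlaced switches, as for Euler tours [18]. Among the gates in the wrong state, choose one whose two visits are closest together. Another wrong gate is visited between them, since otherwise the correct setting would contain a loop. By minimality it is visited there only once. So the second path has the form

$$\alpha_1\,v\,\alpha_2\,v'\,\alpha_3\,v\,\alpha_4\,v'\,\alpha_5,$$

with $v$ and $v'$ both wrong. Switch $w,v,v',w$, with $w$ as above. After the first two switches one path is $\alpha_1\alpha_4v'\alpha_5$, so the third switch is legal. After the fourth, the second path is $\alpha_1\alpha_4\alpha_3\alpha_2\alpha_5$ and the state is legal. Repeating this reaches the correct setting.

Reserve junctions for this route, for its reversal, and for sequences $w,v,v,w$ at the gates it does not use. This takes $4g$ junctions in all, including an even number, at most $4\Delta$, from each rung. The remaining junctions can be switched in any order while the setting is correct. So a fraction at least $(d-4g)!/d!\ge r^{-24r}$ of the orderings in each copy is legal. The copies do not interact, and $r^{24\rho}\le n^{24\rho/B}$. This proves the last assertion.

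For a general network, cut $\sigma$ between the two genes on every arc of the skeletons. This gives $O(\rho)$ pieces, among them the two lanes of each cable. With $O(\rho)$ inversions, arrange the pieces so that the lanes of each cable are consecutive, the first read forward and the second backward. All $D!$ orderings are now legal. Since the cables have even length, the pieces keep their end genes, and undoing the arrangement produces $\eta$. Thus $H_{D+j}\ge D!$ for some $j=O(\rho)$, and (4.1) gives $L(D)\ge n^{-3j}\Lambda(D)$. □

4.3. *Long histories.* A *unit* is a junction or an adjacency common to $\sigma$ and $\eta$. In a given history, a junction is *clean* if its four ends take part in exactly one step. A common adjacency is *clean* if it is never cut. All other units are *dirty*, as are all steps other than the switches of clean junctions.

LEMMA 4.2. *Every history has length $D+j$ with $j\ge0$, and has at most $16j$ dirty units.*

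PROOF. There are $2(D+j)$ cuts and as many joins. Exactly $2D$ cuts are first cuts of junction adjacencies of $\sigma$. Exactly $2D$ joins are last creations of junction adjacencies of $\eta$. So $j\ge0$, and all but at most $4j$ steps consist only of such cuts and joins. Each such step switches a clean junction. Each remaining step meets at most four units. □

Thus the parsimony distance is $D$. We call $j$ the *excess*, and write $L^{\ge j}$ and $L^{<j}$ for the corresponding parts of (4.1).

Fix a set of $h$ dirty units, $b$ of them junctions. It contains $s=h+b\le2h$ adjacencies, and all dirty steps act on their ends. Allow both rejoinings of any two adjacencies, so that there are always $s(s-1)$ moves. Let $W_\ell$ count the sequences of $\ell$ such moves that turn these adjacencies of $\sigma$ into those of $\eta$ and leave none of the $h$ units clean. The contribution of this dirty set to $L(t)$ is at most

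$$\Lambda(t)\,(Z/t)^b\sum_\ell W_\ell\frac{(t/Z)^\ell}{\ell!}.\tag{4.2}$$

Let $1\le t\le n$. Using $W_\ell\le s^{2\ell}$, histories with at most $h$ dirty units and excess at least $j$ contribute at most

$$\Lambda(t)\,n^{4h}\sum_{\ell\ge j}\frac{(8h^2/n)^\ell}{\ell!}.\tag{4.3}$$

LEMMA 4.3. *Let $j=\alpha\rho$ with $\alpha\in(0,1]$ fixed. Then $L^{\ge j}(t)\le n^{-\varepsilon j/100}\Lambda(t)$ for $D\le t\le n$. Moreover, $L(t)\le e^{-n/2}$ for $t\ge n$.*

PROOF. Let $t\le n$. We sharpen the bound on the sum in (4.2) by counting fragmentations, as in [3]. That sum equals $e^{ts(s-1)/Z}\le e^{4h}$ times a probability for the walk that makes each move at rate $1/Z$.

Superimpose the current matching on the initial one. This gives alternating cycles, whose length we measure in current adjacencies. Call a move *special* if it acts within one cycle and produces a cycle of length at most 2. At most $3s$ moves are special at any time.

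The last move to touch a dirty unit is either special or merges two cycles of length 1. In the latter case one of these two was touched earlier, and so was produced by a special move. A move produces at most two cycles, so there are at least $h/2$ special moves. A Poisson tail bound shows that this has probability at most $(33t/Z)^{h/2}$.

The event of having $h/2$ special moves is invariant under the symmetries of the initial matching. The target has at least $b!$ images under these symmetries. Hence

$$\sum_\ell W_\ell\frac{(t/Z)^\ell}{\ell!}\le\frac1{b!}\Big(e^4\sqrt{66/N}\Big)^h.\tag{4.4}$$

Put $h_0=\varepsilon j/20=n^{1-\varepsilon-o(1)}$, and let $t\ge D$. For $h\ge h_0$, histories with exactly $h$ dirty units contribute at most

$$\Lambda(t)\Big(\frac{eN}h\cdot\frac{eZ}{Dh}\cdot e^4\sqrt{66/N}\Big)^h\le\Lambda(t)\,n^{-h/4}.$$

By (4.3), those with $h<h_0$ and excess at least $j$ contribute at most $\Lambda(t)n^{4h_0}(j/n)^j\le\Lambda(t)n^{-4\varepsilon j/5}$. Summing gives the first claim.

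The kernel is symmetric and positive definite, with constant diagonal. So for $t\ge n$, $L(t)$ is at most the return probability at time $n$. By (4.2) and (4.4) with $D=0$, that probability is at most $e^{-n}(1+e^4\sqrt{66/N})^N\le e^{-n/2}$. □

4.4. *Short histories.* Put $J_1=\delta\rho/400$.

LEMMA 4.4. *If $K$ is large enough and the network is unroutable, then $L^{<J_1}(t)\le n^{-(C_1+1)\rho}\Lambda(t)$ for all $t\le n$.*

PROOF. The ratio $L^{<J_1}/\Lambda$ increases with $t$, so we may take $t=n$. By Lemma 4.2 there are $h\le\delta\rho/25$ dirty units. Call a rung *intact* if its cable contains no dirty unit. The number $R$ of intact rungs is at least $q(r+1)-h$.

Fix the dirty units, the timed dirty steps, and the times of all clean junctions outside the intact rungs. This determines the adjacencies outside the intact rungs at each time $u$. Let $\mathcal V_u$ be the set of states $z\in\{0,1\}^R$ of the intact rungs that complete these adjacencies to a single chromosome. We claim that $\mathcal V_u$ is $\gamma$-thin for an absolute $\gamma>0$.

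Form a graph $\Gamma$ whose edges are the genes and the adjacencies at time $u$, but replace the cable of each intact rung by two *links*. One link joins its two incoming genes, and the other joins its two outgoing genes. Let $\kappa$ be the number of components of $\Gamma$.

First suppose that no unit is dirty. Start at the outgoing link of $w_i$, follow token $i$ to the incoming link of $w_{\pi(i)+1}$, and return along the direct arc. This leads to the outgoing link of $w_{\pi(i)}$. So each copy has one component for each cycle of $\pi$, and one containing the sinks. The only other component joins the caps. The permutation $\pi$ has at most $(1-\delta/2)r$ cycles.

In general, start from this graph, with the dirty junctions in state 0. To obtain $\Gamma$ we delete at most $2h$ links and $2h$ adjacencies, and add paths between existing vertices. Each deletion creates at most one component. Therefore

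$$\kappa\le q\big((1-\delta/2)r+1\big)+1+4h\le(1-\delta/4)R.$$

Now let $z\in\mathcal V_u$, and read the chromosome from left to right. Switching an intact rung leaves $\mathcal V_u$ exactly when its two lanes are read in the same direction. Call such a rung *blocked*.

Given the set of blocked rungs, the reading direction of one gene determines that of the next gene in $\Gamma$, across an adjacency or across a link. So there are at most $2^\kappa$ possibilities for all these directions. They determine the state of every unblocked rung, since its forward incoming gene must lead to its forward outgoing gene. The number of $z\in\mathcal V_u$ with fewer than $\gamma R$ blocked rungs is thus at most

$$2^{(1-\delta/4)R}\sum_{i\le\gamma R}\binom Ri2^i\le2^Re^{-\gamma R},$$

for small $\gamma$. This proves the claim.

By Lemma 3.2, integrating over the times of the junctions in the intact rungs improves (4.2) by a factor $e^{-\gamma MR/4}\le n^{-\gamma K\rho/8}$. Now (4.3) with $j=0$ gives $L^{<J_1}(n)\le n^{\rho-\gamma K\rho/8}\Lambda(n)$. □

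4.5. *Proof of Theorem* 1.2 *completed.* Let $J=J_1/(2A)$, which is at least $cD/\log n$. Choose $B$ so that $24\rho/B\le\varepsilon J/400$.

Suppose that $u\le2D$ and $|t-u|\ge J/2$. If $\ell\le u\le t$ or $t\le u\le\ell$, then

$$\frac{e^{-t}t^\ell}{e^{-u}u^\ell}\le e^{u-t}(t/u)^u\le e^{-\Omega(J^2/D)}\le e^{-\sqrt n}.\tag{4.5}$$

Let the network be routable, and let $D+J\le t\le n$. By (4.5), $L^{<J/2}(t)\le e^{-\sqrt n}L(D+J/2)$. By Lemmas 4.1 and 4.3, $L^{\ge J/2}(t)\le n^{-\varepsilon J/400}L(D)$. For $t\ge n$ we have $L(t)\le e^{-n/2}$, while $L(D)\ge e^{-o(n)}$. So the pair points to $[0,D+J]$.

Let the network be unroutable, and let $t\le D+AJ=D+J_1/2$. By (4.5), $L^{\ge J_1}(t)\le e^{-\sqrt n}L(D+J_1)$. By Lemmas 4.1 and 4.4, $L^{<J_1}(t)\le n^{-\rho}L(D)$. So the pair points to $[D+AJ,\infty)$.

Finally, $L$ increases on $[0,D]$. Hence Lemmas 4.3 and 4.4 give $\sup L\le2n^{-\varepsilon J_1/100}\Lambda(D)$ in the unroutable case. In the routable case $\sup L\ge n^{-\varepsilon J/400}\Lambda(D)$. The ratio of these bounds is exponential in $D$, and replacing $\varepsilon$ by $\varepsilon/2$ gives the last assertion. □

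**5. The top-swap chain with many decks.** Describe a state by the position on which each card rests, and measure time by $x=2t/N$. In the *free process*, each pair of positions exchanges its occupants at rate $1/N$, even if this creates a closed loop of cards. We write $Q_x$ for its law up to time $x$.

An exchange creates a loop exactly when the two positions lie in the same deck. So the top-swap chain is the free process with these exchanges suppressed. There are at most $n^2$ such pairs. Hence the density of a loop-free trajectory under the top-swap chain is between $1$ and $e^{n^2x/N}$ times its free density.

5.1. *The construction.* Take a network from Lemma 3.1. Choose a coloring $\chi:\{1,\dots,r\}\to\{1,\dots,2\Delta+1\}$ such that $\chi(i)\ne\chi(j)$ whenever $i\ne j$ and token $i$ can reach exit $j$.

In the skeleton, *entry strand* $i$ runs from a source to wire $i$, and *exit strand* $j$ runs from exit $j$ to a sink. Whenever token $i$ can reach exit $j$ and $\chi(j)<\chi(i)$, put a rung $w_{ij}$ between entry strand $i$ and exit strand $j$. In state 0 it lets both strands continue. Order all rungs by $\chi(i)+\chi(j)$, breaking ties arbitrarily, and place them on each strand in this order.

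When the rungs are in state 0, every gate setting is legal. When the gates misroute no token, every directed route meets the rungs in increasing order, so all states of the rungs are legal. A routable network therefore has at least $(d-2g)!$ legal orderings: set the gates, switch all rung junctions, and finish the gates.

Regard each source as the bottom of a deck, and each arc leaving a junction as a card. The $2d$ *junction cards* come in pairs, and the two cards of a pair have exchanged positions between $\sigma$ and $\eta$.

For a large integer constant $B\ge30$, set

$$N=r^B,\qquad M=2\lceil\log N\rceil,\qquad s=\lfloor\sqrt N/r\rfloor,\qquad m=\lfloor\tfrac1{40}\log N\rfloor.$$

Then $d=O(r\log N)$, and in particular $d\le r^2$. We add two kinds of cards, all on decks of their own.

- There are $s$ *strays*. Each lies alone in one deck in $\sigma$, and alone in another deck in $\eta$.
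- There are $a\le s/(100\log N)$ *rings*. Each consists of $m$ cards in $m$ decks, shifted cyclically between $\sigma$ and $\eta$.

The number $a$ is chosen in Section 5.4. Add empty decks until $n+k=N$. Since $n\le2s$, we have $n^2\log^3N=o(N)$. Define

$$b_l(x)=\frac{e^{-lx}(lx)^{l-1}}{l!},\qquad y(x)=Nb_2(x)=Nxe^{-2x},\qquad \mathcal L(x)=N^nL(Nx/2),$$

$$F_0(x)=s\log(1-e^{-x})+d\log(1+y(x)),\qquad F(x)=F_0(x)+a\log(1+Nb_m(x)).$$

For $x\ge200$ we have $b_m(x)\le N^{-4}$, so $F=F_0+o(1)$ there. Let $x_*$ maximize $F_0$ on $[200,3\log N]$. Then

$$x_*\ge\tfrac13\log N,\qquad d\le y(x_*)\le r^7,\qquad F(x_*)\ge0.\tag{5.1}$$

Indeed, $F_0'(x)\ge se^{-x}-2d$, so $x_*\ge x_0:=\log(s/2d)$. Also $4r^2d^2\le y(x_0)\le r^7$, and $y$ is decreasing on this interval. The lower bounds in (5.1) follow from

$$d\log(1+y(x_*))\ge F_0(x_*)\ge F_0(x_0)\ge d\log(4r^2d^2)-3d.$$

5.2. *The free process.*

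LEMMA 5.1. *Let $\tau$ permute $j\le n$ positions, with cycle lengths $l_1,l_2,\dots$. Let $Q_x(\tau)$ be the probability that the occupant of each of these positions $p$ is at $\tau(p)$ at time $x$. Uniformly in $\tau$ and $3\le x\le3\log N$,*

$$Q_x(\tau)=(1+o(1))\,N^{-j}\prod_i\big(1+Nb_{l_i}(x)\big).$$

PROOF. The free process is driven by random transpositions on $S_N$. Write $d_\lambda$ and $\chi_\lambda$ for the dimension and character of a partition $\lambda$, and $\operatorname{ct}(\lambda)$ for the sum of its contents. The Fourier formula of Diaconis and Shahshahani [7], summed over the permutations of the other positions, gives

$$(N)_jQ_x(\tau)=\sum_\lambda d_\lambda\,\chi_{\lambda/(N-j)}(\tau)\,e^{-x(\binom N2-\operatorname{ct}(\lambda))/N},$$

where $(N)_j$ is the falling factorial. Only $\lambda=(N-u,\mu)$ with $|\mu|=u\le j$ contribute. The skew shape is then a disjoint union of $\mu$ and a row. So its character is $\sum_U\chi_\mu(\tau|_U)$, summed over the $\tau$-invariant sets $U$ of size $u$. The exponent equals $-ux+x(\binom u2+\operatorname{ct}(\mu))/N$, and the hook length formula gives

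$$d_\lambda=\binom Nu d_\mu\prod_{\square\in\mu}\Big(1-\frac1{N-u+1-\operatorname{ct}(\square)}\Big).$$

Let $X_i=\sum_{h<i}(h\ i)$ in the group algebra of $S_u$, and let $X=\sum_iX_i$. A symmetric function of the $X_i$ acts in the representation $\mu$ by its value at the contents [14]. Writing $[\nu]$ for the coefficient of a permutation $\nu$, we obtain

$$(N)_jQ_x(\tau)=\sum_U(N)_u\,e^{-ux+\binom u2x/N}\,[\tau|_U]\ e^{xX/N}\prod_{i=1}^u\big(1-(N-u+1-X_i)^{-1}\big).\tag{5.2}$$

Put $c_l=l^{l-1}/l!$, and let $\omega(\nu)$ be the product of $c_l(x/N)^{l-1}$ over the cycles of $\nu\in S_u$. We use Abel's identity and Stirling's formula in the forms

$$\sum_{i=1}^{l-1}c_ic_{l-i}=\frac{2(l-1)}l\,c_l,\qquad c_l\asymp e^ll^{-3/2}.$$

Fix a point in a cycle of $\nu$ of length $l$. The values of $\omega$ after the splitting transpositions at this point sum to $\frac{2(l-1)N}{lx}\omega(\nu)$. A merging transposition multiplies $\omega$ by $O(u^{3/2}x/N)$.

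It follows that $\omega$ is a subsolution of $\partial_xf=Xf/N$, and that $\omega\exp(Cu^{7/2}x^2/N^2)$ is a supersolution for a large constant $C$. Both equal the identity element at $x=0$. Therefore $[\nu]e^{xX/N}=(1+o(1))\omega(\nu)$, uniformly in $\nu$.

The same estimates show that, for $x\ge3$, multiplication by $X_i$ has operator norm at most $0.7N$ for the norm $\max_\nu|f(\nu)|/\omega(\nu)$. So the product in (5.2) is within $O(u/N)$ of the identity. The term of $U$ is thus $1+o(1)$ times the product of $Nb_l(x)$ over its cycles. Summing over $U$ proves the lemma. □

We next add cards to a set of *old* cards. Let $x\le3\log N$, and let $E$ be the event that the old cards are at their targets at time $x$. Suppose that $Q_x(E)\ge N^{-2n}$. The number of exchanges involving old cards is dominated by a Poisson variable of mean $nx$. Consequently:

(∗) Given $E$, with probability at least $1-1/N$ the old cards visit at most $u:=n\log^2N$ positions. By symmetry, any position that is not an old start or target is visited with conditional probability $O(u/N)$.

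Given the old trajectories, pairs of positions not occupied by old cards still exchange independently at rate $1/N$.

LEMMA 5.2. *For $3\le x\le3\log N$, the free probability that all cards are at their targets is at most $(1+o(1))N^{-n}e^{F(x)}$. The same holds after deleting some pairs of junction cards and reducing $n$ and $d$ accordingly. Moreover, $\mathcal L(x)\le e^{-s/50}$ for $x\le3$, and $\mathcal L(x)\le2$ for $x\ge3\log N$.*

PROOF. Apply Lemma 5.1 to the rings and junction cards, and add the strays one at a time. If the probability ever falls below $N^{-2n}$, there is nothing to prove. Otherwise, by (∗), the next stray stays put with conditional probability at least $e^{-x}-O(u/N)$. By symmetry it reaches its target with conditional probability at most

$$\frac{1-e^{-x}+O(u/N)}{N-3n}.$$

Multiplying these factors gives the first two assertions.

For $x\le3$ we replace Lemma 5.1 by a cruder bound. Fix one position in each cycle and relabel the others. This shows that $Q_x(\tau)\le(N-n)^{-(j-a-d)}$. Hence

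$$\log\mathcal L(x)\le(a+d)\log N+s\log(1-e^{-3})+o(s)\le-s/50.$$

The free kernel is largest on its diagonal. At $x=3\log N$, Lemma 5.1 with $\tau$ the identity bounds it by $(1+o(1))N^{-n}$. The same bound then holds for all top-swap transition probabilities at that time, and hence at all later times. □

5.3. *The effect of forbidding loops.*

LEMMA 5.3. *There is an absolute constant $C_2$ such that $\mathcal L(x)\ge r^{-C_2r}e^{F(x)}$ at $x=x_*$. If the network is routable, this also holds for all $x\in[3,200]$.*

PROOF. Take the rings as the old cards, so that Lemma 5.1 gives $Q_x(E)$. By (∗), with conditional probability $1-o(1)$ they visit at most $u$ positions, and avoid the tops of all cards as well as the starts and targets of all other cards. Condition on such trajectories.

Call a deck bottom *spare* if it is currently empty, is never visited by the rings, and is not a start or target. There are always at least $N-2u$ spare bottoms. A trajectory of the remaining cards that avoids the positions visited by the rings has density at least $e^{-x}$ per card, times $1/N$ per exchange.

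Let each stray move among spare bottoms and make a last jump to its target. Its total weight is at least

$$e^{-x}\sum_{i\ge1}\frac{x^i(N-2u)^{i-1}}{i!\,N^i}\ge\frac{e^{-2ux/N}-e^{-x}}N.$$

Together the strays give a factor $(1-o(1))N^{-s}(1-e^{-x})^s$.

If the network is routable, switch every junction once, in a legal order. This has weight at least $(y(x)/N^2)^dd^{-2g}$. Since $y(x)\ge d$ on $[3,200]$, the second assertion follows.

Now let $x=x_*$, for any network. Treat the last junction of each cable differently. Its cards jump to spare bottoms during $[0,1]$, move among spare bottoms, and jump to their targets during $[x-1,x]$. Each such card has weight at least $1/(10N)$. Switch all other junctions once, at arbitrary times in $[1,x-1]$.

During $[0,1]$, a card can rest on another card only as it does in $\sigma$. During $[x-1,x]$ the same holds with $\eta$. In between, the cables are disconnected from one another. So no loop forms. The weight of the junction cards is at least

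$$N^{-2d}\,y(x)^{d-O(r)}\,(1-2/x)^d\,10^{-O(r)}.$$

By (5.1) and $d=O(r\log N)$, this is at least $N^{-2d}(1+y(x))^dr^{-O(r)}$. □

LEMMA 5.4. *There is an absolute constant $\beta>0$ such that, if the network is unroutable, then $\mathcal L(x)\le N^{-\beta r}e^{F(x)}$ for all $x\in[3,200]$.*

PROOF. We work with the free process, on the event that all cards are at their targets at time $x$. A junction is *clean* if its two cards move only once, by exchanging with each other, and *dirty* otherwise. Let $\delta_1=\delta/(8\Delta+4)$ and $h=\lceil\delta_1r\rceil$.

*At least $h$ dirty junctions.* Consider the random permutation of all $N$ positions at time $x$. Let $Y$ count its 2-cycles that have been involved in more than one transposition. Each was either split off a longer cycle, or merged from two fixed points one of which was split off. Splits that produce a cycle of length at most 2 occur at rate at most 2. Hence $Q_x(Y>N^{2/3})\le e^{-N^{2/3}}$, which is negligible compared with $N^{-n-r}e^{F(x)}$.

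Fix $h$ junctions, and let $E$ be the event that all other cards are at their targets. The event $E\cap\{Y\le N^{2/3}\}$ is invariant under relabeling the positions that are not starts or targets of those cards. So the probability that it occurs and that our $h$ junctions are among the 2-cycles counted by $Y$ is at most

$$Q_x(E)\,\frac{(2N^{2/3})^h}{(N-3n)^{2h}}\le N^{-n}e^{F(x)}\big(O(N^{-1/3})\big)^h.$$

Here we used Lemma 5.2 and $y(x)=\Omega(N)$. There are at most $d^h\le N^{h/15}$ choices of the junctions. This case therefore contributes at most $N^{-\Omega(r)}e^{F(x)}$ to $\mathcal L(x)$.

*Fewer than $h$ dirty junctions.* Call a rung intact if all its junctions are clean. Condition on the set of clean junctions and on the trajectories of all cards outside the intact rungs. The total jump rate of the free process is constant. So the switching times in the intact rungs are independent and uniform.

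Consider the gate setting at any moment, with dirty junctions counted as being in state 0. It misroutes at least $\delta r$ tokens. Along a nontrivial cycle of $\pi$, the color changes at every step and cannot increase $2\Delta+1$ times in a row. So at least $4\delta_1r$ tokens satisfy $\chi(\pi(i))<\chi(i)$.

For such a token, put $j=\pi(i)$. A loop forms if $w_{ij}$ is in state 1 and all other rungs on entry strand $i$ and exit strand $j$ are in state 0. This is valid provided that those rungs, and the gates passed by the token, contain no dirty junction. Each dirty junction spoils at most two tokens, so at least $2\delta_1r$ remain.

Each remaining token forbids one pattern on a set of at most $2\Delta$ intact rungs. Each rung lies in at most two of these sets, so we can choose $\Omega(r)$ disjoint ones. The states avoiding their patterns have density $e^{-\Omega(r)}$. The number of intact rungs lies between $\Omega(r)$ and $\Delta r$, so these states form a $\gamma$-thin set for an absolute $\gamma>0$.

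By Lemma 3.2, the conditional probability that no loop ever forms is $e^{-\Omega(Mr)}=N^{-\Omega(r)}$. Lemma 5.2 completes the proof. □

5.4. *Proof of Theorem* 1.1 *completed.* Put $G=\frac16\beta r\log N$, and take $B\ge6C_2/\beta$, so that $r^{C_2r}\le e^G$. We choose $a$ so that

$$2G\le\max_{3\le x\le200}F(x)-F(x_*)\le4G.\tag{5.3}$$

To see that this is possible, note that the difference is negative when $a=0$. Stirling's formula gives $Nb_m(20)\ge\sqrt N$. Hence at $a=\lfloor s/(100\log N)\rfloor$ we have $F(20)\ge s/300$, which far exceeds $F(x_*)+4G$. Increasing $a$ by one changes the difference by at most $2\log N=o(G)$.

The function $F$ is explicit and has a polynomially bounded derivative. So a suitable $a$ can be found in polynomial time by evaluating $F$ on a grid.

Suppose that the network is routable. By Lemma 5.3 and (5.3), $\mathcal L(x)\ge e^{F(x_*)+G}$ for some $x\le200$. By Lemma 5.2 and (5.1), $\mathcal L(x)\le2e^{F(x_*)}$ for all $x\ge200$. Since $t=Nx/2$, the pair points to $[0,100N]$.

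Suppose that the network is unroutable. By Lemma 5.3, $\mathcal L(x_*)\ge e^{F(x_*)-G}$. We compare this with three earlier ranges of $x$.

- For $x\le3$, Lemma 5.2 gives $\mathcal L(x)\le e^{-s/50}$.
- For $3\le x\le200$, Lemma 5.4 and (5.3) give $\mathcal L(x)\le e^{F(x_*)-2G}$.
- For $200\le x\le\frac13\log N$, Lemma 5.2 gives $\log\mathcal L(x)\le-sN^{-1/3}+2d\log N\le-2G$.

Since $F(x_*)\ge0$, in each range $\mathcal L(x)\le e^{-G}\mathcal L(x_*)$. So the pair points to $[\frac16N\log N,\infty)$. The construction has polynomial size, and the theorem follows from Lemma 3.1. □
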